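\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\bfr}{\mathbf{r}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\cl}[1]{\lceil #1\rceil}
\DeclareMathOperator{\ex}{ex}

\begin{document}

\title{The Mubayi--Terry multigraph problem for large ambient multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $(s,q)$-graph is a multigraph with at most $q$ edges on any $s$ vertices. Mubayi and Terry asked how large the product of its edge multiplicities can be. We answer this asymptotically, with stability, for all $s$ and all $q\ge s^{O(1)}$. This proves the `large $a$' conjecture of Falgas-Ravry, Mond, Sarkar and Souza in full.

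We also prove the exact conjecture of Day, Falgas-Ravry and Treglown for large multiplicities, and show that it is false for small ones. In its base case we determine, up to a constant factor, the multiplicity from which it is asymptotically true.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the largest product of edge multiplicities in a multigraph with no dense $s$-set. We show that, once the typical multiplicity exceeds a polynomial in $s$, the answer always comes from a generalised Tur\'an pattern, which can be found by Euclid's algorithm. Section~\ref{ss:back} introduces the problem, Section~\ref{ss:prev} reviews what was known, and Section~\ref{ss:results} states our results.

\subsection{Background and motivation}\label{ss:back}

A \emph{multigraph} $G=(V,w)$ assigns a multiplicity $w(uv)\in\mathbb Z_{\ge0}$ to each pair of vertices. It is an \emph{$(s,q)$-graph} if the multiplicities inside each $s$-set sum to at most $q$. F\"uredi and K\"undgen~\cite{FK} found the asymptotically largest sum $e(G)$ of multiplicities in such a multigraph when $q>(s-1)\binom s2$. Mubayi and Terry~\cite{MT1} asked for the largest product $P(G)$.

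\begin{problem}[Mubayi--Terry]
Let $\ex_\Pi(n,s,q)$ be the maximum of $P(G)$ over $(s,q)$-graphs on $n$ vertices. Determine $\ex_\Pi(s,q):=\lim_{n\to\infty}\ex_\Pi(n,s,q)^{1/\binom n2}$.
\end{problem}

The limit exists by averaging. It also solves a counting problem: for $q>\binom s2$, there are $\ex_\Pi(s,q)^{\binom n2+o(n^2)}$ labelled $(s,q-\binom s2)$-graphs on $n$ vertices~\cite{MT1}.

\subsection{Previous work on the Mubayi--Terry problem}\label{ss:prev}

We use the language of~\cite{FMSS}. A \emph{pattern} $P$ is a multigraph which also has a multiplicity on the loop at each vertex. A \emph{blow-up} of $P$ replaces each vertex by a set, possibly empty. Pairs inside a set receive the multiplicity of its loop, and pairs between two sets that of the corresponding edge. Let $\Sigma_n(P)$ and $\Pi_n(P)$ be the largest sum and product of multiplicities in an $n$-vertex blow-up, and let $\pi_P:=\lim \log\Pi_n(P)/\binom n2$.

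\begin{definition}[Generalised Tur\'an pattern]
Let $\bfr=(r_0,\dots,r_d)$ be non-negative integers with $r_0,r_d>0$, and let $a>d$. The pattern $\rT[\bfr;a]$ has vertices $1,\dots,R$ with \emph{levels} $\ell_1\le\dots\le\ell_R$, exactly $r_i$ of which equal $i$. The loop at $l$ has multiplicity $a-\ell_l$, and for $l<l'$ the edge $ll'$ has multiplicity $a+1-\ell_l$. We call $a$ the \emph{ambient multiplicity}.
\end{definition}

Mubayi and Terry~\cite{MT1,MT2} solved the problem for $(s,q)=(4,15)$ and for $q$ close to a multiple of $\binom s2$. Day, Falgas-Ravry and Treglown~\cite[Conjecture 3.2]{DFT} then proposed the following. (Our $r$ is their $r-1$.)

\begin{conjecture}[Day, Falgas-Ravry and Treglown]\label{conj:DFT}
Let $r\ge1$, $a>d\ge1$ and $s\ge r(d+1)+2$. Let $T=\rT[(r,0,\dots,0,1);a]$, where the tuple has length $d+1$. Then $\ex_\Pi(n,s,\Sigma_s(T))=\Pi_n(T)$ for all large $n$.
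\end{conjecture}

They proved this for $r=d=1$ and $s\le7$, and also proved its analogue for $d=0$. In the \emph{base case} $s=r(d+1)+2$, the asymptotic form of the conjecture was proved for $d=1$ by Falgas-Ravry~\cite{FR}, and for $a>d^2+d$ by Falgas-Ravry, Mond, Sarkar and Souza~\cite[Theorem 1.12]{FMSS}.

The latter paper contains the most general results that we know of. It determines $\ex_\Pi(s,\Sigma_s(T))$, with stability, when $\bfr=(r_0,0,\dots,0,r_d)$, $s>r_0(dr_d+1)+r_d$ and $a$ is sufficiently large~\cite[Theorems 1.15 and 1.17]{FMSS}. It also determines the intervals of $q$ on which the patterns $\rT[(r);a]$ are optimal~\cite[Theorem 1.18]{FMSS}. Its authors conjectured that generalised Tur\'an patterns account for everything when $a$ is large~\cite[Conjecture 1.14]{FMSS}.

\begin{conjecture}[Large $a$ conjecture]\label{conj:large}
For all $s\ge2$ and $0\le q_0<\binom s2$ there is a unique tuple $\bfr$ with the following property. For all large $a$, with $q=a\binom s2+q_0$ and $T=\rT[\bfr;a]$, the blow-ups of $T$ are $(s,q)$-graphs and $\ex_\Pi(s,q)=e^{\pi_T}$.
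\end{conjecture}

They further guessed that these patterns are optimal as soon as all their multiplicities are positive~\cite[Section 5.1]{FMSS}.

\subsection{Our contributions}\label{ss:results}

\subsubsection{Overview}
We prove Conjecture~\ref{conj:large} with a polynomial bound on $a$, and Conjecture~\ref{conj:DFT} for large $a$. We then show that Conjecture~\ref{conj:DFT} as stated, and with it the guess above, is false.

To name the extremal pattern, associate with $\bfr$ the number $\mu(\bfr):=\mu_0$, where
\[
\mu_d=\frac1{r_d},\qquad \frac1{\mu_i}=r_i+\frac1{1+\mu_{i+1}}\quad(0\le i<d).
\]
By Euclid's algorithm, $\bfr\mapsto\mu(\bfr)$ is a bijection onto the rationals in $(0,1]$. For $a\binom s2\le q<(a+1)\binom s2$, let $\mu(s,q)$ be the largest real $\mu$ with
\begin{equation}\label{eq:mu}
\sum_{b=1}^{s-1}\bigl(\cl{\mu b}-1\bigr)<(a+1)\binom s2-q .
\end{equation}
The left side is a left-continuous step function of $\mu$, so $\mu(s,q)$ is a fraction in $(0,1]$ with denominator less than $s$. The number $a+1-\mu(s,q)$ is the answer to the additive problem in~\cite{FK}.

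\subsubsection{Large ambient multiplicity}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds. Let $s\ge2$, $a\ge s^C$ and $a\binom s2\le q<(a+1)\binom s2$. Let $T=\rT[\bfr;a]$, where $\mu(\bfr)=\mu(s,q)$. Then the blow-ups of $T$ are $(s,q)$-graphs, and
\[
\ex_\Pi(s,q)=e^{\pi_T}.
\]
Moreover, every $n$-vertex $(s,q)$-graph $G$ with $P(G)\ge\Pi_n(T)^{1-o(1)}$ can be turned into a product-optimal blow-up of $T$ by changing $o(n^2)$ multiplicities. In particular, Conjecture~\ref{conj:large} holds.
\end{theorem}

\begin{remark}
Write $\mu(\bfr)=p/k$ in lowest terms. By~\eqref{eq:range} below, Theorem~\ref{thm:main} selects $T$ precisely when $\Sigma_s(T)\le q<\Sigma_s(T)+\fl{(s-1)/k}$. So, for $a\ge s^C$, the graph of $q\mapsto\ex_\Pi(s,q)$ consists of flat intervals indexed by the Farey fractions of order $s-1$.
\end{remark}

At the left end of each interval we obtain an exact result.

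\begin{theorem}\label{thm:exact}
There is an absolute constant $C$ such that the following holds. Let $T=\rT[\bfr;a]$ with $\mu(\bfr)=p/k$ in lowest terms, let $s>k$, and let $a\ge k^Cs$. Then for all large $n$,
\[
\ex_\Pi(n,s,\Sigma_s(T))=\Pi_n(T),
\]
and every extremal multigraph is a blow-up of $T$. In particular, Conjecture~\ref{conj:DFT} holds whenever $a\ge(r(d+1)+1)^Cs$.
\end{theorem}

\subsubsection{How large must the ambient multiplicity be?}
In the base case, we replace the quadratic bound of~\cite[Theorem 1.12]{FMSS} by a linear one, which is smaller for $d\ge5$.

\begin{theorem}\label{thm:base}
Let $r,d,T$ be as in Conjecture~\ref{conj:DFT}, and let $s=r(d+1)+2$. If $a\ge4d+6$, then $\ex_\Pi(s,\Sigma_s(T))=e^{\pi_T}$.
\end{theorem}

Our last result shows that the linear dependence on $s$ in Theorem~\ref{thm:exact}, and on $d$ in Theorem~\ref{thm:base}, is necessary.

\begin{theorem}\label{thm:false}
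With the notation and assumptions of Conjecture~\ref{conj:DFT}, we have $\ex_\Pi(s,\Sigma_s(T))>e^{\pi_T}$ in each of the following cases:
\begin{enumerate}[(i)]
\item $r=d=1$, $a\ge3$ and $s\ge90a$;
\item $d$ exceeds an absolute constant and $d<a\le1.05d$, with $r$ and $s$ arbitrary.
\end{enumerate}
In particular, Conjecture~\ref{conj:DFT} is false, even in its base case.
\end{theorem}

\subsection{Organisation of this paper}
Section~\ref{sec:prelim} collects our tools. Section~\ref{sec:large} proves Theorems~\ref{thm:main} and~\ref{thm:exact}, and Section~\ref{sec:threshold} proves Theorems~\ref{thm:base} and~\ref{thm:false}. Section~\ref{sec:concl} lists what remains open.

\section{General preliminaries}\label{sec:prelim}

\subsection{Basic notions and notation}

A \emph{weighting} of an $n$-set $V$ is a map $c\colon\binom V2\to\mathbb Z$; we put $c(vv)=0$. We write $c(Y)$ for the total weight inside $Y$, and $c(v,Y):=\sum_{u\in Y}c(uv)$. The \emph{degree} of $v$ is $\deg v:=c(v,V)$. More generally, $\deg_Fv:=\sum_{u\neq v}F(c(uv))$ for a function $F$. For a probability measure $\zeta$ on $V$, we write $c(v,\zeta)$ and $c(\zeta,\zeta)$ for the corresponding expectations.

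Throughout, $n\to\infty$ with all other parameters fixed, and weightings are bounded independently of $n$. The symbol $O_*(B)$ denotes a quantity of absolute value at most $s^KB$, where $K$ is an absolute constant. The absolute constants $C_0,C_1,C_2,C$ are chosen large, in this order, and $K$ never depends on $C$.

We study a multigraph $G$ with positive multiplicities through its \emph{deficiency weighting} $c:=a+1-w$. For integers $u\le a$ put
\[
f(u):=\log\frac{a+1}{a+1-u}\Big/\log\frac{a+1}{a},
\]
and extend $f$ linearly between consecutive integers. With $\Phi(G):=\sum_{uv}f(c(uv))$, we have
\[
P(G)=(a+1)^{\binom n2}\Bigl(\frac a{a+1}\Bigr)^{\Phi(G)},
\]
so we wish to minimise $\Phi$. The function $f$ is increasing and convex, and its slope increases strictly at each integer. Also $f(0)=0$ and $f(1)=1$, so $h(u):=f(u)-u$ is convex and non-negative. If $a\ge s^C$, then Taylor expansion gives
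\begin{equation}\label{eq:taylor}
h(u)=\frac{u(u-1)}{2a}+O_*(a^{-2})\qquad\text{for integers }u=O_*(1).
\end{equation}
In particular, $h$ and its slopes are $O_*(1/a)$ in this range.

We shall use the following standard fact (see~\cite[Lemma 2.7]{FMSS}). Let $\phi_0$ be the limit of $\min\Phi(G)/\binom n2$ over $n$-vertex $(s,q)$-graphs.
\begin{equation}\label{eq:clean}
\parbox{0.85\textwidth}{If an $(s,q)$-graph has $\Phi(G)\le(\phi_0+o(1))\binom n2$, then deleting $o(n)$ vertices leaves all $f$-degrees at most $(\phi_0+o(1))n$.}
\end{equation}
Indeed, if for a fixed $\eps>0$ we could successively delete $\eps n$ vertices of $f$-degree above $(\phi_0+\eps)$ times the current order, the remainder would contradict the definition of $\phi_0$.

\subsection{Patterns}

Fractions $\mu=p/k$ are always in lowest terms. To every rational $\mu>0$ we attach a sequence of levels, as follows.
\begin{enumerate}[ --- ]
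\item For $\mu=1$, take the sequence $(0)$.
\item For $\mu>1$, add $1$ to each term of the sequence of $\mu-1$.
\item For $\mu<1$, prepend $0$ to the sequence of $\mu':=p/k'$, where $k':=k-p$.
\end{enumerate}
For $\mu=\mu(\bfr)$ this gives the levels of $\rT[\bfr;a]$. The deficiencies of the pattern form the matrix $Q$ with $Q_{ll}=\ell_l+1$ and $Q_{ll'}=Q_{l'l}=\ell_l$ for $l<l'$. Put
\[
E_b=E_b(\mu):=\sum_{i=0}^{b-1}\fl{\mu i}.
\]
For integers $j\ge1$ and $b\ge0$, direct summation gives
\begin{equation}\label{eq:E}
E_{jk}=\tfrac j2(jpk-p-k+1),\qquad E_{jk+b}=E_{jk}+bjp+E_b .
\end{equation}
Hence, for $\mu<1$,
\begin{equation}\label{eq:Erec}
E_{jk}(\mu)=\binom{jp}2+E_{jk'}(\mu'),\qquad E_{jk+1}(\mu)=\binom{jp}2+E_{jk'+1}(\mu').
\end{equation}

\begin{lemma}\label{lem:pattern}
Let $\mu=p/k$ have levels $\ell_1\le\dots\le\ell_R=d$.
\begin{enumerate}[(i)]
\item There is a probability vector $x$ with $Qx=\mu\one$. Each $kx_l$ is a positive integer, equal to $1$ if $\ell_l=d$. In particular $R\le k$ and $d<p$.
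\item The least total deficiency of a $b$-vertex blow-up is $E_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction along the recursion. The case $\mu=1$ and the step for $\mu>1$ are immediate. For $\mu<1$, take $x=(\mu,(1-\mu)x')$, where $x'$ is the vector of $\mu'$. The bound on $d$ follows from $\mu\ge Q_{RR}x_R$.

For (ii), the least deficiency is $\min_u\binom u2+E_{b-u}(\mu')$. This is the sum of the $b$ smallest terms of the two sequences $(i)_{i\ge0}$ and $(\fl{\mu'i})_{i\ge0}$ taken together. For each integer $y\ge0$, they have $y+\cl{y/\mu'}=\cl{y/\mu}$ terms below $y$, and so does $(\fl{\mu i})_{i\ge0}$.
\end{proof}

For the rest of this subsection, let $\mu\le1$, $k<s$ and $a\ge s^C$. Apply $f$ and $h$ to matrices and vectors entrywise. With $\ell_0:=0$, and $\one_{\ge l}$ the indicator vector of $\{l,\dots,R\}$, we have
\begin{equation}\label{eq:psd}
f(Q)=\operatorname{diag}\bigl(f(Q_{ll})-f(\ell_l)\bigr)+\sum_l\bigl(f(\ell_l)-f(\ell_{l-1})\bigr)\one_{\ge l}\one_{\ge l}^{\mathsf T}.
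\end{equation}
Thus all eigenvalues of $f(Q)$, and likewise of $Q$, are at least $1$. As $f(Q)=Q+O_*(1/a)$, there are a positive probability vector $z$ and a number $\phi$ with
\begin{equation}\label{eq:z}
f(Q)z=\phi\one,\qquad z=x+O_*(1/a),\qquad \phi=\mu+O_*(1/a).
\end{equation}
For any probability vector $y$ we have $y^{\mathsf T}f(Q)y=\phi+(y-z)^{\mathsf T}f(Q)(y-z)$. So product-optimal blow-ups have part sizes $(z_l+o(1))n$ and satisfy $\Phi=(\phi+o(1))\binom n2$. By symmetry, $z$ is constant on each level.

Let $t:=r_d$ and $m:=R-t$. We merge the $t$ vertices of level $d$ into one index $*$, and put $I:=\{1,\dots,m,*\}$. Set
\[
x_*:=\sum_{l>m}x_l,\qquad z_*:=\sum_{l>m}z_l,\qquad Q_{l*}=Q_{*l}:=\ell_l,\qquad Q_{**}:=d+1/t .
\]
Since $f$ is linear on $[d,d+1]$, the identities $Qx=\mu\one$ and $f(Q)z=\phi\one$ remain true over the index set $I$. As in~\eqref{eq:psd}, the merged matrix $f(Q)$ has all eigenvalues at least $1/t$.

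The next lemma says that a vertex with the right additive degree into a blow-up cannot have a better product degree. Its proof is the usual argument that $\ell_1$-metrics are hypermetric~\cite{DL}.

\begin{lemma}\label{lem:local}
Suppose $\gamma\in\mathbb R^I$ has entries $O_*(1)$, that $\gamma_1,\dots,\gamma_m$ are integers, and that $\sum_{l\in I}x_l\gamma_l=\mu$. Then $\sum_{l\in I}z_lf(\gamma_l)\ge\phi$.
\end{lemma}

\begin{proof}
The number $t\gamma_*=p-\sum_{l\le m}kx_l\gamma_l$ is an integer. Replace $\gamma_*$ by $t$ integers that have mean $\gamma_*$ and differ by at most $1$. This changes neither sum, so we may work with $\gamma\in\mathbb Z^R$.

Let $\nu:=Q^{-1}\gamma=O_*(1)$ and $N_l:=\sum_{i\ge l}\nu_i$. From $\mu=x^{\mathsf T}Q\nu=\mu N_1$ we get $N_1=1$. Since $\gamma_l=\nu_l+\sum_{i\le l}(\ell_i-\ell_{i-1})N_i$, induction shows that all $\nu_l$ and $N_l$ are integers. If $\nu$ is a standard basis vector, then equality holds by~\eqref{eq:z}. So assume that some $\nu_l\notin\{0,1\}$.

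Put $M:=Q\operatorname{diag}(x)Q$. By~\eqref{eq:taylor} and~\eqref{eq:z},
\begin{equation}\label{eq:local}
z^{\mathsf T}f(\gamma)-\phi=z^{\mathsf T}h(Q\nu)-z^{\mathsf T}h(Q)\nu=\frac1{2a}\Bigl(\nu^{\mathsf T}M\nu-\sum_l\nu_lM_{ll}\Bigr)+O_*(a^{-2}).
\end{equation}
Let $l<l'$. The difference $Q_{il'}-Q_{il}$ is $0$ for $i<l$, is $-1$ for $i=l$, and is $Q_{il'}-\ell_l$ for $i>l$. As $Qx$ is constant, $\sum_{i>l}x_i(Q_{il'}-\ell_l)=x_l$. It follows that
\[
M_{ll'}=M_{ll}-x_l,\qquad M_{l'l'}-M_{ll'}=\sum_{i>l}x_i(Q_{il'}-\ell_l)^2\ge x_{l'} .
\]
Hence $\kappa_l:=M_{ll}-x_l$ is non-decreasing in $l$, and $M_{ll'}=\kappa_l$ for $l<l'$. The bracket in~\eqref{eq:local} therefore equals
\[
\sum_lx_l\nu_l(\nu_l-1)+\sum_{l\ge2}(\kappa_l-\kappa_{l-1})N_l(N_l-1)\ge\frac2k .
\]
So~\eqref{eq:local} is positive for $a\ge s^C$.
\end{proof}

\subsection{Arithmetic averaging}

Given a weighting $c$ and a fraction $\mu=p/k>0$, put
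\[
g(b):=E_b-\min_{|Y|=b}c(Y).
\]
Note that $g(1)=0$. For an integer $j\ge1$, call $c$ \emph{$(\mu,j)$-sparse} if $g(jk+1)<j$. The next lemma records the averaging and greedy arguments behind~\cite{FK}.

\begin{lemma}\label{lem:avg}
\hfill
\begin{enumerate}[(i)]
\item If $b\ge2$ and $g(b)<\fl{(b-1)/k}$, then $g(b+1)<\fl{b/k}$.
\item If $b>k$ and $g(b)\le0$, then $g(b+1)\le0$.
\item Suppose all degrees are at most $(\mu+\eps)n$, where $\eps b<1/k$, and $n$ is large. Then for each $b$-set $Y$ some $v\notin Y$ has $c(v,Y)\le\fl{\mu b}$. In particular $g(b+1)\ge g(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If all $b$-sets have weight at least $W$, then by averaging all $(b+1)$-sets have weight at least $W+2W/(b-1)$.

For (i), let $D_b:=E_b-\fl{(b-1)/k}=\sum_{i=1}^{b-1}(\cl{\mu i}-1)$. Pairing $i$ with $b-i$ gives $2D_b\ge(b-1)(\cl{\mu b}-2)$. For $W=D_b+1$, the increment therefore exceeds $\cl{\mu b}-2$. By integrality it is at least $\cl{\mu b}-1=D_{b+1}-D_b$.

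For (ii), the same pairing gives $2E_b>(b-1)(\fl{\mu b}-1)$, with strict inequality because of the term $i=k$. So for $W=E_b$ the increment is at least $\fl{\mu b}$.

For (iii), the mean of $c(v,Y)$ over $v\notin Y$ is at most $(\mu+\eps)b+o(1)<\fl{\mu b}+1$.
\end{proof}

By (i), a $(\mu,j)$-sparse weighting satisfies
\begin{equation}\label{eq:density}
c(Y)>D_{|Y|}\ge\mu\binom{|Y|}2-|Y|\qquad\text{whenever }|Y|>jk .
\end{equation}

\begin{lemma}\label{lem:first}
Let $c\ge-s$ be $(\mu,j)$-sparse, where $\mu\le1$ and $jk<s$. Let $\zeta$ be a probability measure on $V$ with atoms of mass $o(1)$, such that $c(\zeta,\zeta)\le\mu+\eta$ for a fixed $\eta>0$. Then $c(u,\zeta)\ge\mu-\sqrt{s^3\eta}-o(1)$ for every $u\in V$.
\end{lemma}

\begin{proof}
Add $n$ copies of $u$, and give weight $s^3$ to every pair among $u$ and its copies. A $(jk+1)$-set containing such a pair has weight at least $s^3-s\binom s2\ge\binom s2\ge E_{jk+1}$. So the new weighting is still $(\mu,j)$-sparse.

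Let $\omega$ be uniform on the copies, and let $\zeta':=(\zeta+\lambda\omega)/(1+\lambda)$ with $\lambda:=\sqrt{\eta/s^3}$. Apply~\eqref{eq:density} to $b$ independent samples from $\zeta'$, which are distinct with probability $1-o(1)$. As $b$ is arbitrary, $c(\zeta',\zeta')\ge\mu-o(1)$. Expanding, we get $2\lambda(c(u,\zeta)-\mu)\ge-\eta-\lambda^2s^3-o(1)$, as required.
\end{proof}

\section{The large ambient multiplicity regime}\label{sec:large}

\subsection{Strategy}

Inside a flat interval, an $(s,q)$-graph may contain small sets that are denser than any in a blow-up of $T$. We first place as much of this irregularity as possible in one bounded set $X$, which we call an anchor. Almost all vertices send the least possible weight to $X$, and among these vertices no set of size at most $k$ is too dense. On them we run Euclid's algorithm, splitting off one part of $T$ at a time. Each split is exact, so the errors do not compound. Finally we compute the $f$-degrees of the vertices of $X$, and find that the exceptional vertices cost more than they can gain.

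Anchors are relatives of the heavy sets of~\cite{FMSS}, and the idea of finding clones by exchanging a vertex of such a set comes from that paper. Unlike heavy sets, anchors need not be regular, and we never show that they are blow-ups of $T$. This is what removes the need for calculations specific to $T$.

\subsection{Anchors}

\begin{lemma}\label{lem:anchor}
Let $c$ be $(\mu,j)$-sparse, where $\mu\le1$ and $jk<s$. Suppose all degrees are at most $(\mu+\eps)n$, where $0<\eps<s^{-2}$, and $n$ is large. Then $c\ge-s$. Moreover, there are $1\le i\le j$ and an $ik$-set $X$ with $c(X)=E_{ik}-i+1$ such that the following hold, where $\rho(v):=c(v,X)-ip$ for $v\notin X$.
\begin{enumerate}[(i)]
\item $X$ has minimum weight among $ik$-sets. Every $ik$-set $X'$ of minimum weight has $c(v,X')\ge ip$ for all $v\notin X'$.
\item $\rho\ge0$ and $\sum_v\rho(v)\le s\eps n$.
\item $c(Y)+\sum_{v\in Y}\rho(v)\ge E_{|Y|}$ for all $Y\subseteq V\setminus X$ with $|Y|\le k$.
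\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:avg}(iii), $g$ is non-decreasing on $[1,jk+1]$. In particular $g(2)<j$, so $c\ge-s$. Let $i\ge1$ be least with $g(ik+1)<i$. Then $g((i-1)k+1)\ge i-1$, and hence $g(ik)=g(ik+1)=i-1$.

Let $X$ be an $ik$-set of minimum weight. Since $E_{ik+1}=E_{ik}+ip$, we get (i) and $\rho\ge0$. Summing the degrees in $X$ gives $\sum_v\rho(v)\le ik\eps n+O(1)$, which proves (ii).

By Lemma~\ref{lem:avg}(i), $g(ik+b)\le i-1$ for $1\le b\le k$. So if $|Y|=b$, then~\eqref{eq:E} gives $c(X\cup Y)\ge c(X)+bip+E_b$. This is (iii).
\end{proof}

We call $X$ an \emph{anchor}.

\subsection{Finding the parts}

We now prove a minimum degree theorem in the spirit of Andr\'asfai, Erd\H os and S\'os~\cite{AES}. Our first lemma splits off one part.

\begin{lemma}\label{lem:step}
Let $\mu=p/k$ with $2\le p<k$. Let $c$ be $(\mu,j)$-sparse with $jk<s$ and $g(k)\le0$. Suppose all degrees are at most $(\mu+\eps)n$, where $0<\eps\le s^{-C_0}$, and $n$ is large. Then $c\ge0$, and there is a partition $V=S\sqcup N$ such that:
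\begin{enumerate}[(i)]
\item $c\ge1$ on all pairs in $S$, and $(\mu-3s\eps)n\le|S|\le(\mu+\eps)n+1$;
\item $c$ is $(\mu',j)$-sparse on $N$, and all $k'$-sets in $N$ have weight at least $E_{k'}(\mu')$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $g(2)\le g(k)\le0$, so $c\ge0$.

\textbf{An approximate part.} Take an anchor $X$. By~\eqref{eq:E},
\[
\sum_{u\in X}\bigl(ip-c(u,X)\bigr)=i(p+k+1)-2<2|X| .
\]
So some $u\in X$ has $c(u,X)\ge ip-1$. For $v\notin X$, it follows that
\begin{equation}\label{eq:swap}
c(X)\le c(X-u+v)\le c(X)+1+\rho(v)-c(uv).
\end{equation}
Let $S_0:=\{v\notin X:\rho(v)=0,\ c(uv)=1\}$. For $v\in S_0$, the set $X-u+v$ has minimum weight. Hence any other $v'\in S_0$ satisfies $ip\le c(v',X-u+v)=ip-1+c(vv')$. Thus $c\ge1$ on $S_0$, and so $|S_0|\le(\mu+\eps)n+1$.

The degrees in $X$ sum to $ipn+\sum_v\rho(v)+O(1)$, so $\deg u\ge(\mu-s\eps)n+\sum_v\rho(v)-O(1)$. On the other hand, \eqref{eq:swap} gives $c(uv)\le1+\rho(v)$, whence $\deg u\le|S_0|+2\sum_v\rho(v)+O(1)$. Therefore $|S_0|\ge(\mu-3s\eps)n$, and every $v\in S_0$ satisfies
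\begin{equation}\label{eq:excess0}
\sum_{v'\in S_0\setminus\{v\}}\bigl(c(vv')-1\bigr)+c(v,V\setminus S_0)\le4s\eps n .
\end{equation}

\textbf{Classifying the vertices.} Let $\delta:=1/(10s^3)$. Let $N$ be the set of all $v\in V$ for which $Z_v:=\{v'\in S_0\setminus\{v\}:c(vv')=0\}$ has size at least $\delta n$. Let $S:=V\setminus N\supseteq S_0$.

For $v\in N$, let $\zeta$ spread mass $\mu$ uniformly over $Z_v$ and mass $1-\mu$ uniformly over $V\setminus S_0$. By~\eqref{eq:excess0} and the degree bound,
\[
c(\zeta,\zeta)\le\mu^2+(1-\mu)^2\mu'+O_*(\eps)=\mu+O_*(\eps).
\]
Lemma~\ref{lem:first} gives $c(v,V\setminus S_0)\ge(\mu-O_*(\sqrt\eps))n$. So $c(v,S_0)\le\delta n$ if $C_0$ is large enough.

For $v\in S$, at least $|S_0|-\delta n-1$ vertices of $S_0$ each contribute $1$ to $\deg v$. This leaves at most $2\delta n$ of the degree unaccounted for. We conclude that:
\begin{enumerate}[(a)]
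\item each $v\in N$ sends weight $0$ to all but $\delta n$ vertices of $S_0$;
\item each $v\in S$ sends weight $1$ to all but $3\delta n+1$ vertices of $S_0$, and weight $0$ to all but $2\delta n$ vertices of $V\setminus S_0$.
\end{enumerate}

\textbf{Proof of (ii).} Let $Y\subseteq N$ have size $jk'+1$. Since $3s\delta<\mu/2$, properties (a) and (b) let us greedily choose $jp$ vertices of $S_0$ that send weight $1$ to each other and weight $0$ to $Y$. Sparseness of $c$ and~\eqref{eq:Erec} then give $c(Y)>E_{jk'+1}(\mu')-j$. For $|Y|=k'$, argue in the same way with $p$ vertices, using $g(k)\le0$.

\textbf{Proof of (i).} Suppose that two distinct vertices of $S$ have weight $0$ between them. Using (b), extend them by vertices of $S_0$ to a $p$-set $B\subseteq S$ with $c(B)=\binom p2-1$. Again by (b), the set $N_B:=\{v\notin B:c(v,B)=0\}$ has size at least $(1-\mu-3s\delta)n$. The degrees inside $N_B$ are thus at most $(\mu'+\eps')|N_B|$, where
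\[
\eps'=\frac{\mu+\eps}{1-\mu-3s\delta}-\frac{\mu}{1-\mu}\le\frac{8s\delta k^2}{k'^2}<\frac1{k'^2}.
\]
By Lemma~\ref{lem:avg}(iii), $N_B$ contains a $k'$-set $Y$ with $c(Y)\le E_{k'}(\mu')$. Then $c(B\cup Y)<E_k(\mu)$ by~\eqref{eq:Erec}, a contradiction. So $c\ge1$ on $S$, and the upper bound on $|S|$ follows from the degree bound.
\end{proof}

\begin{proposition}\label{prop:partition}
Let $\mu\le1$, and let $c$ be $(\mu,j)$-sparse with $jk<s$ and $g(k)\le0$. Suppose all degrees are at most $(\mu+\eps)n$, where $0<\eps\le s^{-C_1}$, and $n$ is large. Then there is a partition $V=\bigsqcup_{l\in I}S_l$ such that:
\begin{enumerate}[(i)]
\item $|S_l|=(x_l+O_*(\eps))n$ for all $l\in I$;
\item $c(uv)\ge Q_{ll'}$ for all distinct $u\in S_l$ and $v\in S_{l'}$, unless $l=l'=*$;
\item $c-d$ is $(1/t,j)$-sparse on $S_*$.
\end{enumerate}
\end{proposition}

\begin{proof}
We follow the recursion that defines the levels. If the current fraction exceeds $1$, subtract $1$ from it and from all weights; this does not change $g$. If it is less than $1$ and has numerator at least $2$, apply Lemma~\ref{lem:step}, take $S$ as the next part, and continue in $N$. Stop when the numerator is $1$. The fraction is then $1/t$, and the remaining vertices form $S_*$. There are at most $2s$ steps, since $p+k$ decreases each time.

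It remains to control $\eps$. After an application of Lemma~\ref{lem:step}, the degrees in $N$ are at most $(\mu'+\eps'+o(1))|N|$, where
\[
\mu'+\eps'=\frac{\mu+\eps}{1-\mu-\eps},\qquad\text{that is,}\qquad \frac1{\eps'k'^2}=\frac1{\eps k^2}-\frac1{kk'} .
\]
A subtraction changes $\eps$ by $o(1)$ only. So we may let the quantity $1/(\eps k^2)$ decrease by exactly $1$ at each step. It is initially at least $4s$, so the current error never exceeds $2s^2$ times the initial one. For large $C_1$, Lemma~\ref{lem:step} therefore applies throughout, and its conclusions give (i)--(iii).
\end{proof}

\subsection{Extremal geometric density and stability: proof of Theorem~\ref{thm:main}}

Let $\mu=\mu(s,q)=p/k$. The left side of~\eqref{eq:mu} equals $E_s-\fl{(s-1)/k}$, and its limit from the right is $E_s$. Hence
\begin{equation}\label{eq:range}
E_s-\fl{(s-1)/k}<(a+1)\binom s2-q\le E_s .
\end{equation}
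By Lemma~\ref{lem:pattern}(ii), blow-ups of $T$ are $(s,q)$-graphs, so $\phi_0\le\phi$. In view of~\eqref{eq:clean}, both the value of $\ex_\Pi(s,q)$ and the stability statement follow from the next proposition. The uniqueness in Conjecture~\ref{conj:large} follows from~\eqref{eq:z}, since distinct tuples have distinct values of $\mu$.

\begin{proposition}\label{prop:main}
Let $G$ be an $n$-vertex $(s,q)$-graph with positive multiplicities, in which all $f$-degrees are at most $(\phi+o(1))n$. Then $G$ differs in $o(n^2)$ pairs from a product-optimal blow-up of $T$.
\end{proposition}

\begin{proof}
It suffices to prove this along a subsequence of any given sequence of such multigraphs. As $f(u)\ge u$, all degrees are at most $(\mu+O_*(1/a))n$. Put $j:=\fl{(s-1)/k}$. By Lemma~\ref{lem:avg}(iii) and~\eqref{eq:range}, $g(jk+1)\le g(s)<j$. So $c$ is $(\mu,j)$-sparse.

If $p=1$, put $A=S_*:=V$ and $\theta:=0$. Otherwise, take an anchor $X$ and put $A:=\{v\notin X:\rho(v)=0\}$. Pass to a subsequence along which $\frac1n\sum_v\rho(v)$ tends to a limit $\theta$. Then $\theta=O_*(1/a)$ and $|A|\ge(1-\theta-o(1))n$. By Lemma~\ref{lem:anchor}(iii), we have $f(c(uv))\ge c(uv)\ge-\rho(v)$ for $u\in A$ and $v\notin X$. So in both cases
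\begin{equation}\label{eq:degA}
\sum_{v\in A}f(c(uv))\le(\phi+\theta+o(1))n\qquad\text{for all }u\in A .
\end{equation}
If $p\ge2$, then Lemma~\ref{lem:anchor}(iii) also shows that $k$-sets in $A$ have weight at least $E_k$. Thus Proposition~\ref{prop:partition} applies to $A$, with $\eps=O_*(1/a)$. In both cases we have a partition $A=\bigsqcup_{l\in I}S_l$ with properties (ii) and (iii) of that proposition, and with $y_l:=|S_l|/n\ge1/(2s)$.

\textbf{The errors are linear in $\theta$.} For $l\in I$, put $\Delta_l:=\phi+\theta-\sum_{l'\in I}f(Q_{ll'})y_{l'}$. The slopes of $f$ on $[0,a]$ are at least $1$. So for $l\le m$ and $u\in S_l$, \eqref{eq:degA} gives
\begin{equation}\label{eq:exc1}
0\le\sum_{l'\in I}\ \sum_{v\in S_{l'}\setminus\{u\}}\bigl(c(uv)-Q_{ll'}\bigr)\le(\Delta_l+o(1))n ,
\end{equation}
and all terms of the sum are non-negative. Let $\bar c$ and $\bar f$ be the means of $c$ and $f(c)$ over the pairs in $S_*$. By~\eqref{eq:density}, $\bar c\ge Q_{**}-o(1)$. Averaging~\eqref{eq:degA} over $S_*$ and using Jensen's inequality, we get
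\begin{equation}\label{eq:exc2}
-o(1)\le y_*(\bar c-Q_{**})\le y_*\bigl(\bar f-f(Q_{**})\bigr)+o(1)\le\Delta_*+o(1).
\end{equation}
Thus $\Delta_l\ge-o(1)$ for all $l\in I$. Also $\sum_lz_l\Delta_l=\theta+\phi(1-\sum_ly_l)\le3\theta+o(1)$, and $z_l\ge1/(2s)$. Since $f(Q)(z-y)=\Delta-\theta\one$, and the eigenvalues of $f(Q)$ are at least $1/t$, we conclude that
\begin{equation}\label{eq:lin}
\Delta_l=O_*(\theta)+o(1),\qquad y_l=z_l+O_*(\theta)+o(1)\qquad(l\in I).
\end{equation}

\begin{claim}
We have $\theta=0$.
\end{claim}

\begin{proof}
Suppose that $\theta>0$, so that $o(1)$ terms are absorbed by $O_*(\theta)$. Recall that $|X|=ik<s$ and that $c(v,X)=ip=\mu|X|$ for all $v\in A$. Since $c\ge-s$, we have $|c(uv)|\le2s^2$ for $u\in X$ and $v\in A$.

We first show that each $u\in X$ sends an almost constant weight to each $S_l$ with $l\le m$. Put $\tau:=s^{C_2}\theta$; for large $C$ we have $\tau<1/(4s^2)$. Let $U\subseteq S_l$ have size at least $\tau n$. Let $\zeta_U$ spread mass $x_l$ uniformly over $U$, and mass $x_{l'}$ uniformly over $S_{l'}$ for each $l'\ne l$. By~\eqref{eq:exc1}--\eqref{eq:lin},
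\[
c(\zeta_U,\zeta_U)\le x^{\mathsf T}Qx+O_*(\theta/\tau)=\mu+O_*(\theta/\tau),
\]
where the implied exponent does not depend on $C_2$. So for large $C_2$, Lemma~\ref{lem:first} gives $c(u,\zeta_U)\ge\mu-1/(4s^2)$ for all $u\in X$. These $|X|$ numbers have mean exactly $\mu$, so each is within $1/(4s)$ of $\mu$. As $x_l>1/s$, the means of $c(u,\cdot)$ over any two such sets $U$ differ by less than $1/2$.

Let $\gamma_{ul}\in\mathbb Z$ be a median of $c(u,\cdot)$ on $S_l$. Take for the two sets the vertices with weight above $\gamma_{ul}$ and the remaining vertices, and then do the same below $\gamma_{ul}$. This shows that
\begin{equation}\label{eq:const}
c(uv)=\gamma_{ul}\quad\text{for all but $2\tau n$ vertices $v\in S_l$.}
\end{equation}
As $2\tau|X|<y_l$, some $v\in S_l$ satisfies this for all $u\in X$ at once. Hence $\sum_{u\in X}\gamma_{ul}=ip$ for $l\le m$. Define $\gamma_{u*}$ by $\sum_{l\in I}x_l\gamma_{ul}=\mu$. Then $\sum_{u\in X}\gamma_{u*}=ip$ as well, and Lemma~\ref{lem:local} gives
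\begin{equation}\label{eq:gamma}
\sum_{l\in I}z_lf(\gamma_{ul})\ge\phi\qquad\text{for all }u\in X .
\end{equation}

Next, let $\beta_u$ be the mean of $c(u,\cdot)$ on $S_*$, so that $\sum_{u\in X}\beta_u=ip$. We use~\eqref{eq:lin}, \eqref{eq:const}, Jensen's inequality on $S_*$, and the bound $f(c)\ge-s$ outside $A$. These give
\[
\phi+o(1)\ge\frac{\deg_fu}{n}\ge\sum_{l\le m}z_lf(\gamma_{ul})+z_*f(\beta_u)-O_*(\theta).
\]
The slopes of $f$ are at least $1/2$ in the relevant range. So comparison with~\eqref{eq:gamma} yields $\beta_u-\gamma_{u*}\le O_*(\theta)$. These differences sum to zero over $X$, and therefore $\beta_u=\gamma_{u*}+O_*(\theta)$.

Now repeat the last estimate with $h$ in place of $f$. The function $h$ is convex and non-negative, and its values and slopes are $O_*(1/a)$ in the relevant range. So the error shrinks by a factor of $a$:
\[
\frac{\deg_hu}{n}\ge\sum_{l\in I}z_lh(\gamma_{ul})-O_*(\theta/a)\ge\phi-\sum_{l\in I}z_l\gamma_{ul}-O_*(\theta/a).
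\]
Sum this over $X$, and add the identity $\sum_{u\in X}\deg u=(ip+\theta+o(1))n$. We obtain
\[
|X|\phi+o(1)\ge\frac1n\sum_{u\in X}\deg_fu\ge|X|\phi+\theta-O_*(\theta/a)-o(1).
\]
For $a\ge s^C$ this is a contradiction.
\end{proof}

We now know that $|A|=n-o(n)$ and $y=z+o(1)$. By~\eqref{eq:exc1}, all but $o(n^2)$ of the pairs not inside $S_*$ have the weight prescribed by $Q$.

By~\eqref{eq:exc2}, $\bar c=d+1/t+o(1)$ and $\bar f=f(d+1/t)+o(1)$. Let $L$ be the affine function that agrees with $f$ on $[d,d+1]$. Then $f-L$ is positive at all integers other than $d$ and $d+1$, and $f(c)-L(c)$ has mean $o(1)$ on $S_*$. So all but $o(n^2)$ pairs in $S_*$ have weight $d$ or $d+1$. The graph $H$ of pairs of weight $d$ therefore has density $1-1/t+o(1)$.

Let $K$ be the complete $(t+1)$-partite graph with parts of a large fixed size. Apply~\eqref{eq:density} to $c-d$. It shows that the vertex set of every copy of $K$ in $H$ contains a pair of weight outside $\{d,d+1\}$. Hence $H$ has $o(n^{|V(K)|})$ copies of $K$. By the graph removal lemma~\cite{CF}, we can make $H$ free of $K$ by deleting $o(n^2)$ edges. By the Erd\H os--Simonovits stability theorem~\cite{Sim}, a $K$-free graph of density $1-1/t+o(1)$ differs in $o(n^2)$ pairs from the balanced complete $t$-partite graph. This supplies the last $t$ parts of the blow-up.
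\end{proof}

\subsection{The exact result: proof of Theorem~\ref{thm:exact}}

For $k=1$, the theorem follows from averaging and the AM--GM inequality, so let $k\ge2$. Let $\Phi_n$ be the least value of $\Phi$ on an $n$-vertex blow-up of $T$. Let $G$ be an $n$-vertex $(s,\Sigma_s(T))$-graph with positive multiplicities and $\Phi(G)\le\Phi_n$. By Lemma~\ref{lem:pattern}(ii), $g(s)\le0$. We must show that $G$ is a blow-up of $T$.

Suppose first that all $f$-degrees are at most $(\phi+1/a)n$. Apply~\eqref{eq:z} with $k+1$ in place of $s$. It shows that all degrees are at most $(\mu+\eps)n$, where $\eps\le k^{O(1)}/a$. For large $C$ we have $\eps s<1/k$, so Lemma~\ref{lem:avg}(iii) gives $g=0$ on $[1,s]$. Thus Proposition~\ref{prop:partition} applies to all of $G$, with $j=1$ and with $k+1$ in place of $s$.

Let $G'$ be the blow-up of $T$ whose parts are $S_1,\dots,S_m$ and a balanced partition of $S_*$ into $t$ sets. On pairs not inside $S_*$, the deficiency of $G$ is at least that of $G'$. By Lemma~\ref{lem:avg}(ii), the total deficiency of $G$ inside $S_*$ is also at least that of $G'$. Since $f\ge L$, with equality on $\{d,d+1\}$, it follows that $\Phi(G)\ge\Phi(G')\ge\Phi_n$.

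So equality holds throughout. Then $G$ agrees with $G'$ outside $S_*$, and all weights in $S_*$ are $d$ or $d+1$. The pairs of weight $d$ in $S_*$ form a $K_{t+1}$-free graph with the Tur\'an number of edges. By Tur\'an's theorem, $G$ is a blow-up of $T$.

In general, repeatedly delete a vertex whose $f$-degree exceeds $(\phi+1/a)$ times the current order. Let $G''$ be the final multigraph, of order $n''$. Adding a vertex to a part chosen according to $z$ shows that $\Phi_b-\Phi_{b-1}\le\phi b$. Hence
\[
\Phi(G'')\le\Phi_{n''}-\frac1a\sum_{b=n''+1}^nb .
\]
As $|\Phi(G'')-\Phi_{n''}|=O(n''^2)$, we have $n''=\Omega(n)$. By the first case, $\Phi(G'')\ge\Phi_{n''}$. So no vertex was deleted, and the first case applies to $G$ itself. \qed

\section{The threshold for the ambient multiplicity}\label{sec:threshold}

In this section $T$ is the pattern of Conjecture~\ref{conj:DFT}. Put $e:=d+1$ and $k:=re+1$, so that $\mu=e/k$. Here $Q$ is diagonal. So for every $a>d$, the minimum of $y^{\mathsf T}f(Q)y$ over probability vectors is
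\[
\phi=\frac1{r+1/f(e)} .
\]

\subsection{The base case: proof of Theorem~\ref{thm:base}}

Since $u\log(1+1/u)$ is increasing and $u\mapsto a/(a-u)$ is convex,
\[
f(e)\le\sum_{u=0}^d\frac a{a-u}\le e\cdot\frac{2a-d}{2(a-d)}\le2e .
\]
Put $\theta:=k(\phi-\mu)=\phi(1-e/f(e))$. Then $\theta\le d/(r(2a-d))\le d/(r(7d+12))$. As $k\le r(d+2)$ and $\mu\ge2/(3r)$, we have
\begin{equation}\label{eq:theta}
6k\theta<d\qquad\text{and}\qquad4\theta<\mu .
\end{equation}

Suppose that the theorem fails. By~\eqref{eq:clean}, for some fixed $\nu<\phi$ there are arbitrarily large $(k+1,\Sigma_{k+1}(T))$-graphs with all $f$-degrees at most $\nu n$. Take one of them.

For $1\le b\le k$ we have $\fl{\mu b}=\cl{b/r}-1$. Since $\nu<1/r$, averaging shows that for each $b$-set $Y$ some $v\notin Y$ has $c(v,Y)\le\fl{\mu b}$. As $g(k+1)\le0$, it follows that $g=0$ on $[1,k+1]$. In particular $c\ge0$.

Call a $b$-set $Y$ \emph{tight} if $b\le k$ and $c(Y)=E_b$. Every $v\notin Y$ then has $c(v,Y)\ge\fl{\mu b}$. Call $v\notin Y$ \emph{available} for $Y$ if equality holds. An available vertex always exists. Summing degrees over $Y$ shows that
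\begin{equation}\label{eq:avail}
\text{at most $(\mu b-\fl{\mu b}+\theta)n$ vertices of $V$ are not available for $Y$.}
\end{equation}

\textbf{Approximate parts.} Take a tight set $X_0$ of size $k-r$. Extend it to a tight $k$-set $X$ by successively adding available vertices $u_1,\dots,u_r$. Each $u_l$ sends weight $e-1$ to its predecessors, and at least $e-1$ to $X_0$. So $c(u_lu_{l'})=0$, and every set between $X_0$ and $X$ is tight.

Let $S_l$ consist of the vertices $v$ that are available for $X$ and have $c(vu_l)=1$. These sets are disjoint, since $c(v,X_0)\ge e-1$. For $v\in S_l$ the set $X-u_l+v$ is tight, and hence $c\ge1$ on $S_l$.

Let $\varnothing\ne J\subseteq[r]$. A vertex that is available for both $X$ and $X\setminus\{u_l:l\in J\}$ lies in $\bigcup_{l\in J}S_l$. So by~\eqref{eq:avail},
\begin{equation}\label{eq:classes}
\Bigl|\bigcup_{l\in J}S_l\Bigr|\ge(|J|\mu-2\theta)n .
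\end{equation}

\textbf{Building a fan.} A \emph{fan} consists of a vertex $u$ and sets $B_l\subseteq S_l\setminus\{u\}$ for $l\in[r]$, with weight $1$ inside each $B_l$ and weight $0$ on all other pairs. It has \emph{width} $b$ if all the $B_l$ have size $b$. Fans of width at most $e$ are tight.

Starting from one vertex, grow a tight $k$-set in $e$ rounds. Round $i$ adds $r$ available vertices one at a time, so each sends weight $i-1$ to its predecessors. We choose a vertex of $S:=\bigcup_lS_l$ whenever one is available. A round uses at most one vertex of each $S_l$, because $c\ge1$ on $S_l$.

Suppose that at some moment of round $i$ no vertex of $S$ is available. The current set has at most $ri$ vertices, and $r\mu=1-1/k$. So~\eqref{eq:avail} and~\eqref{eq:classes} give $1-1/k-2\theta\le1-i/k+\theta$, that is,
\begin{equation}\label{eq:rounds}
i\le1+3k\theta .
\end{equation}
Let $u$ be the last vertex added at such a moment, say in round $i_0$, and let $Y$ be the set of its predecessors. If there is no such moment, let $u$ be the first vertex, $i_0=0$ and $Y=\varnothing$. Every vertex of $S\setminus Y$ sends weight at least $i_0$ to $Y$.

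Each round $i>i_0$ takes one vertex from each $S_l$. This vertex sends at least $i_0$ to $Y$, and at least $1$ to each of the $i-1-i_0$ vertices taken from $S_l$ in rounds $i_0+1,\dots,i-1$. It sends only $i-1$ to all its predecessors together. So these bounds are exact, and it sends weight $0$ to every other predecessor. Hence $u$ and the last $e-i_0$ rounds form a fan of width $e-i_0$.

By~\eqref{eq:theta}, $e-i_0>3k\theta$. Restart the process from this fan, at round $e-i_0+1$. By~\eqref{eq:rounds}, every vertex now comes from $S$, and the same count shows that we obtain a fan of width $e$.

Finally, a fan with $e\le|B_l|\le2e$ for all $l$ is the union of two fans of width $e$. Since $\mu>4\theta$, \eqref{eq:avail} and~\eqref{eq:classes} show that each $S_l$ contains a vertex available for both. Such a vertex sends weight $1$ to each vertex of $B_l$ and weight $0$ to the rest of the fan. Repeating this, we reach a fan of width $2e$.

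\textbf{Averaging over the fan.} We finish with the weighted averaging argument of~\cite{FR,FMSS}. Give $u$ mass $\phi/f(e)$, and give each vertex of each $B_l$ mass $\phi/(2e)$. The total mass is $1$. Let $v$ lie outside the fan, and put $i:=c(uv)$. We claim that the mean of $f(c(v,\cdot))$ over the fan is at least $\phi$.

This is clear if $i\ge e$. If $i<e$, then $v$ sends weight $0$ to at most $i$ vertices of some $B_l$. Otherwise $u$, $v$ and $i+1$ such vertices from each $B_l$ would span weight $r\binom{i+1}2+i<E_{r(i+1)+2}$. The mean is therefore at least $\phi\,\bigl(f(i)/f(e)+1-i/(2e)\bigr)\ge\phi$.

So some vertex of the fan has $f$-degree at least $\phi n-O(1)$, a contradiction. \qed

\subsection{Counterexamples: proof of Theorem~\ref{thm:false}}

Put $\alpha:=\log\frac{a+1}a$ and $\lambda:=\log\frac a{a-1}$. For $r=1$, the formula for $\phi$ gives
\begin{equation}\label{eq:gain}
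\pi_T-\log a=\frac{\alpha^2}{\alpha+\log\frac{a+1}{a-d}} .
\end{equation}
Both of our constructions modify the graph patterns used in~\cite{FMSS} for small $a$.

\begin{proof}[Proof of (i)]
Let $H$ be the intersection graph of the $27$ lines on a smooth cubic surface, that is, the complement of the Schl\"afli graph. It is $10$-regular, and its adjacency matrix $A_H$ has eigenvalues $10$, $1$ and $-5$, of which $10$ is simple~\cite{BCN}.

Let $N:=2a$, and define a pattern $P$ on $V(H)\times[N]$. Every loop has multiplicity $a-2$. Distinct vertices $(v,i)$ and $(v',i')$ are joined with multiplicity $a+1$ if $vv'\in E(H)$, with multiplicity $a-1$ if $v=v'$, and with multiplicity $a$ otherwise.

Consider a blow-up $G$ on $s$ vertices with part sizes $n_{vi}$, and let $\mathbf n:=(\sum_in_{vi})_{v\in V(H)}$. The eigenvalues give $\mathbf n^{\mathsf T}A_H\mathbf n\le|\mathbf n|^2+s^2/3$. So for $s\ge45N$,
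\[
e(G)-a\binom s2=\frac{\mathbf n^{\mathsf T}A_H\mathbf n-|\mathbf n|^2+s}2-\sum_{v,i}\binom{n_{vi}}2\le\frac{s^2}6+s-\frac{s^2}{54N}\le\frac{s^2+s}6 .
\]
By Lemma~\ref{lem:pattern}(ii), $\Sigma_s(T)-a\binom s2=\sum_{b<s}\cl{b/3}=\fl{(s^2+s)/6}$. Hence the blow-ups of $P$ are $(s,\Sigma_s(T))$-graphs.

Balanced blow-ups show that $27(\pi_P-\log a)\ge10\alpha-\lambda-\frac1N\log\frac{a-1}{a-2}$. By~\eqref{eq:gain}, $\pi_T-\log a=\alpha^2/(2\alpha+\lambda)$. Therefore
\[
27(\pi_P-\pi_T)\ge(\lambda-\alpha)\,\frac{7\alpha-\lambda}{2\alpha+\lambda}-\frac1{2a}\log\frac{a-1}{a-2}.
\]
For $a\ge3$ we have $\lambda-\alpha>1/a^2$, $\lambda\le3\alpha/2$ and $\log\frac{a-1}{a-2}<3/a$. So the right side exceeds $(\frac{11}7-\frac32)/a^2>0$.
\end{proof}

\begin{proof}[Proof of (ii)]
Suppose first that $r=1$. Choose an integer $M=\sqrt d+O(1)$ such that $D:=(d-1+M)/2$ is an integer. Let $P$ have a vertex $o$ with a loop of multiplicity $a-D>0$, and vertices $v_i,v_i'$ for $i\in[M]$ with loops of multiplicity $a-1$. The edges $ov_i$ and $v_iv_i'$ have multiplicity $a+1$, and all other edges have multiplicity $a$.

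Consider a blow-up $G$ on $b$ vertices, where $1\le b\le d+3$, with part sizes $n_0,n_i,n_i'$. Put $\delta_i:=n_i-n_i'$ and $W:=e(G)-a\binom b2$. Then
\[
W-b=(n_0-1)\sum_{i=1}^Mn_i-\sum_{i=1}^M\frac{\delta_i(\delta_i-1)}2-D\binom{n_0}2-n_0 .
\]
This is negative if $n_0\le1$. For $n_0\ge2$, we use $2\sum_{i\ge1}n_i=b-n_0+\sum_i\delta_i$ and $\delta_i(n_0-\delta_i)\le\binom{n_0}2$ to get
\begin{align*}
2(W-b)&=(n_0-1)(b-n_0)+\sum_i\delta_i(n_0-\delta_i)-Dn_0(n_0-1)-2n_0\\
&\le(n_0-1)\Bigl(b-\frac{n_0(d+1)}2\Bigr)-2n_0\le2(n_0-1)-2n_0<0 .
\end{align*}
So $W\le b-1$, and $G$ has deficiency at least $\binom{b-1}2=E_b$. By Lemma~\ref{lem:avg}(ii), blow-ups of every order $b$ have deficiency at least $E_b$. Thus the blow-ups of $P$ are $(s,\Sigma_s(T))$-graphs for every $s$.

Let $\beta:=\log\frac a{a-D}$. Give $o$ a proportion $y:=\alpha/(2\alpha+2\beta)$ of the vertices, and share the rest equally. As $d\to\infty$ we have $\alpha+\beta\le\log2+o(1)$ and $\lambda-\alpha=O(\alpha^2)$. Hence
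\[
\pi_P-\log a\ge\alpha y(1-y)-\beta y^2-\frac{\lambda-\alpha}{2M}=\frac{\alpha^2}{4(\alpha+\beta)}-\frac{\lambda-\alpha}{2M}\ge\frac{\alpha^2}{\log16+o(1)} .
\]
On the other hand, $a\le1.05d$ and~\eqref{eq:gain} give $\pi_T-\log a\le\alpha^2/\log21$. So $\pi_P>\pi_T$ for large $d$.

For general $r$, add to $P$ a further $r-1$ vertices with loops of multiplicity $a$, each joined to all other vertices with multiplicity $a+1$. By the proof of Lemma~\ref{lem:pattern}(ii), the $b$-vertex blow-ups of the new pattern have deficiency at least $E_b(\mu)$. Let $\psi$ be the limit of $\min\Phi/\binom n2$ over blow-ups of $P$; we have just shown that $1/\psi>1+1/f(e)$. The corresponding limit for the new pattern is $1/(r-1+1/\psi)<\phi$.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:concl}

Let $a_0(s)$ be the least integer such that the formula for $\ex_\Pi(s,q)$ in Theorem~\ref{thm:main} holds for all $a\ge a_0(s)$ and all $q$ in the corresponding range. Theorems~\ref{thm:main} and~\ref{thm:false} give $(1.05-o(1))s\le a_0(s)\le s^C$. We have not optimised $C$, and we were unable to close this gap. Theorems~\ref{thm:exact} and~\ref{thm:base} suggest that the lower bound has the right order.

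\begin{problem}
Is $a_0(s)=O(s)$?
\end{problem}

In the base case of Conjecture~\ref{conj:DFT}, the threshold lies between $1.05d$ and $4d+6$ for large $d$. It would be interesting to find the correct constant, and to identify the optimal patterns below the threshold. Finally, Theorem~\ref{thm:exact} covers only the left end of each flat interval. For the other values of $q$, we have not determined the order of $\log(\ex_\Pi(n,s,q)/\Pi_n(T))$.

\end{document}
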